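\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\U{{\mathcal U}}
\def\V{{\mathcal V}}
\def\W{{\mathcal W}}
\def\ANdim{\dim_{\operatorname{AN}}}
\def\asdim{\operatorname{asdim}}
\def\ANasdim{\asdim_{\operatorname{AN}}}
\def\diam{\operatorname{diam}}
\def\eps{\varepsilon}

\begin{document}

\title{Optimal dimension-raising theorems in a large scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a metric space $Y$ is a coarsely $n$-to-$1$ image of a space of asymptotic dimension $m$ if and only if $m\leq\asdim Y\leq m+n-1$. The same holds for the Assouad-Nagata dimension and the asymptotic Assouad-Nagata dimension. The upper bounds come from a large scale version of Freudenthal's theorem on multiple points. We also settle the case of $n$-to-$1$ Lipschitz maps along which sets lift with linear control. For these maps the optimal bound is $m+n-1$ when the target is doubling, whereas the bound $(m+1)n-1$ of Miyata and Virk is attained by compact spaces for all $m$ and $n$.
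\end{abstract}

\maketitle

\section{Introduction}

We begin with three classical theorems on finite-to-one maps between separable metric spaces (see \cite{En}, \cite{SV}, and \cite{Ro}).

\begin{theorem}[Hurewicz]\label{Hur}
If $f\colon X\to Y$ is a closed surjection whose fibers have at most $n$ points, then $\dim Y\leq\dim X+n-1$.
\end{theorem}

\begin{theorem}[Freudenthal]
If moreover $\dim Y>\dim X$, then for $1\leq k\leq \dim Y-\dim X+1$ the set of points with at least $k$ preimages has dimension at least $\dim Y-k+1$.
\end{theorem}

\begin{theorem}[Roberts]
If $0\leq m\leq\dim Y<\infty$, then $Y$ is the image of an $m$-dimensional space under a closed map whose fibers have at most $\dim Y-m+1$ points.
\end{theorem}

T. Miyata and \v Z. Virk \cite{MV} introduced the first two of the following substitutes for the condition on the fibers. The third is the analogue at all scales.
\begin{enumerate}
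\item[(B)$_n$] For every $r>0$ there is $S<\infty$ such that the preimage of any set of diameter at most $r$ is a union of $n$ sets of diameter at most $S$.
\item[(C)$_n$] Property (B)$_n$ holds with $S=cr+c'$ for some constants $c,c'$.
\item[(L)$_n$] Property (B)$_n$ holds with $S=cr$ for some constant $c$.
\end{enumerate}
They also considered maps with at most $n$ points in each fiber and with the following property, due to Miyata and Yoshimura.
\begin{enumerate}
\item[(B)] There is $c>0$ such that, for every $r>0$, each subset of $Y$ of diameter at most $r$ is the image of a set of diameter at most $cr$.
\end{enumerate}
They proved that the image of an $m$-dimensional space has dimension at most $(m+1)n-1$ in three situations: for the asymptotic dimension $\asdim$ under (B)$_n$, for the asymptotic Assouad-Nagata dimension $\ANasdim$ under (C)$_n$, and for the Assouad-Nagata dimension $\ANdim$ under (B) \cite[Theorems 1.4, 1.6, and 3.2]{MV}. They also proved the analogues of Roberts's theorem for $m=0$. K. Austin and \v Z. Virk \cite{AV} then obtained the bound $m+n-1$ for the asymptotic dimension of proper spaces, by applying Hurewicz's theorem to Higson coronas. We know of no later improvement of the other two bounds, and of no analogue of Roberts's theorem for $m>0$.

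In this paper we find the optimal bound in all three situations. For a map $f\colon X\to Y$ and $k\geq1$, put
\begin{multline*}
M_k(t,S)=\{y\in Y:\text{there are }x_1,\dots,x_k\in X\text{ with}\\
d(f(x_i),y)\leq t\text{ and }d(x_i,x_j)>S\text{ for }i\neq j\}.
\end{multline*}
Let $\mu_k(f)$ be the least integer $p\geq-1$ with the following property: for every $t$ there is $S$ such that $M_k(t,S)$ is covered by $p+1$ uniformly bounded $t$-disjoint families. If there is no such $p$, put $\mu_k(f)=\infty$. This number is the asymptotic dimension of the locus of $k$-fold points of $f$. We have $\mu_1(f)=\asdim Y$ if $f$ is coarsely surjective, and $\mu_{n+1}(f)=-1$ if $f$ has property (B)$_n$.

For the asymptotic dimension we prove the following two theorems. No space is assumed to be proper.

\begin{theorem}\label{main-multiple}
Let $f\colon X\to Y$ be a bornologous map of metric spaces. Suppose that $f$ is coarsely light or that $Y$ has bounded geometry. Then
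$$\mu_k(f)\leq\max\{\asdim X,\ \mu_{k+1}(f)+1\}\qquad\text{for all }k\geq1.$$
In particular, suppose that $f$ is coarse, coarsely surjective, and has property {\rm(B)}$_n$. Then $\asdim Y\leq\asdim X+n-1$. If moreover $\asdim Y>\asdim X$, then $\mu_k(f)\geq\asdim Y-k+1$ for $1\leq k\leq\asdim Y-\asdim X+1$.
\end{theorem}

\begin{theorem}\label{main-asdim}
Let $Y$ be a metric space, and let $m\geq0$ and $n\geq1$ be integers. There exist a metric space $X$ with $\asdim X=m$ and a coarse, coarsely surjective map $X\to Y$ with property {\rm(B)}$_n$ if and only if
$$m\leq\asdim Y\leq m+n-1.$$
\end{theorem}

For the two Assouad-Nagata dimensions we prove three theorems.

\begin{theorem}\label{main-AN}
Theorem \ref{main-asdim} also holds
\begin{enumerate}
\item for $\ANasdim$ and asymptotically Lipschitz, coarsely surjective maps with property {\rm(C)}$_n$;
\item for $\ANdim$ and Lipschitz surjections with property {\rm(L)}$_n$.
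\end{enumerate}
\end{theorem}

\begin{theorem}\label{main-doubling}
Let $Y$ be a doubling metric space, and let $m\geq0$ and $n\geq1$. Then $\ANdim Y\leq m+n-1$ if and only if there exist a metric space $X$ with $\ANdim X\leq m$ and a Lipschitz surjection $X\to Y$ with property {\rm(B)} whose fibers have at most $n$ points.
\end{theorem}

\begin{theorem}\label{main-example}
For all $m\geq0$ and $n\geq1$ there is a Lipschitz surjection $f\colon X\to Y$ of compact metric spaces, with property {\rm(B)} and at most $n$ points in each fiber, such that
$$\ANdim X=m\qquad\text{and}\qquad\ANdim Y=(m+1)n-1.$$
\end{theorem}

Thus two of the three multiplicative bounds of \cite{MV} become additive, while the third cannot be improved without a further hypothesis.

The upper bounds are proved in Section 3. Those in Theorems \ref{main-asdim} and \ref{main-AN} could also be deduced from \cite{AV}, by rescaling and passing to finite subspaces. Our argument is direct and works one scale at a time, which is what Theorem \ref{main-doubling} requires. The converse statements are proved in Sections 4 and 5. There we build a tower of spaces over $\RR^N$ and pull it back along a Lipschitz light map constructed by G. C. David \cite{Da}. Coarsely light maps from proper spaces to $\RR^N$ were recently constructed by D. Hume and H. Patil \cite{HP}. Theorem \ref{main-example} is proved in Section 6.

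Throughout, $d$ denotes the metric of the space at hand. The space $\RR^N$ carries the maximum norm, and $z^{[k]}$ denotes the first $k$ coordinates of $z\in\RR^N$.

\section{Asymptotic dimension, Assouad-Nagata dimension, and colorings}

In this section we express the three dimensions in terms of colorings, as in \cite{BDLM}, and collect some standard facts. In Sections 2 and 3, metrics may take the value $\infty$.

An \emph{$r$-chain} is a finite sequence in which consecutive terms are at distance at most $r$. The \emph{$r$-components} of a set $A$ are the classes of points joined by $r$-chains in $A$. A \emph{$(p,r,D)$-coloring} of $A$ is a map $A\to\{0,\dots,p\}$ for which every monochromatic $r$-chain in $A$ has diameter at most $D$. We call $A$ \emph{$(p,r)$-colorable} if it has such a coloring for some $D<\infty$. Equivalently, $A$ is covered by $p+1$ uniformly bounded $r$-disjoint families. For $p=-1$ this means that $A=\emptyset$.

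We have $\asdim X\leq m$ if $X$ is $(m,r)$-colorable for all $r>0$. We have $\ANdim X\leq m$ (resp., $\ANasdim X\leq m$) if there is $c$ such that $X$ has an $(m,r,cr)$-coloring for all $r>0$ (resp., all $r\geq1$).

Let $\widehat X$ be the disjoint union of the spaces $(X,d/\lambda)$, $\lambda>0$, placed at infinite distance from each other. Let $\widehat X_1$ be the union of those with $\lambda\geq1$. The definitions give
\begin{equation}\label{rescale}
\ANdim X=\asdim\widehat X,\qquad \ANasdim X=\asdim\widehat X_1 .
\end{equation}
Moreover, $\ANdim X\leq m$ as soon as $\widehat X$ is $(m,1)$-colorable.

A map is \emph{bornologous} if for each $r$ the images of sets of diameter at most $r$ are uniformly bounded. It is \emph{coarse} if in addition bounded sets have bounded preimages, which is automatic under (B)$_n$. It is \emph{asymptotically Lipschitz} if $d(f(x),f(x'))\leq c\,d(x,x')+c'$ for some $c,c'$, and \emph{coarsely surjective} if every point of the target lies within a fixed distance of the image. A bornologous map is \emph{coarsely light} \cite{DW} if, for all $r$ and $D$, the $r$-chains whose image has diameter at most $D$ are uniformly bounded.

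A space has \emph{bounded geometry at scale $r$} if, for each $L$, there is a bound on the cardinality of sets of diameter at most $L$ whose points are pairwise more than $r$ apart. It has \emph{bounded geometry} if this holds for some $r$, and hence for all larger $r$. If $Y$ is doubling, then $\widehat Y$ has bounded geometry at scale $1$.

\begin{lemma}[cf.\ \cite{DV}, \cite{DW}]\label{light}
A bornologous map with property {\rm(B)}$_n$ is coarsely light. If $f\colon X\to Y$ is coarsely light, then $\asdim X\leq\asdim Y$.
\end{lemma}

\begin{proof}
An $r$-chain covered by $n$ sets of diameter at most $S$ has diameter at most $n(S+r)$. For the second assertion, pull back colorings of $Y$ by $f$.
\end{proof}

The next lemma is a quantitative form of the finite union theorem \cite{BD}.

\begin{lemma}\label{union}
\begin{enumerate}
\item If $A$ has a $(p,r,D)$-coloring and $B$ has a $(p,D+2r,D')$-coloring, then $A\cup B$ has a $(p,r,D'+2D+2r)$-coloring.
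\item Given $q\geq1$, $r>0$, and a function $E\colon(0,\infty)\to(0,\infty)$, there is $R$ with the following property. If every $R$-component of each of the sets $A_1,\dots,A_q$ has a $(p,t,E(t))$-coloring for every $t$, then $A_1\cup\dots\cup A_q$ is $(p,r)$-colorable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use the first coloring on $A$ and the second on $B\setminus A$. In a monochromatic $r$-chain, each run of consecutive terms in $A$ has diameter at most $D$. Hence the remaining terms form a monochromatic $(D+2r)$-chain in $B$. If there are any such terms, then every term is within $D+r$ of one of them.

(2) Put $D_0=0$, $t_i=D_{i-1}+2r$, $D_i=E(t_i)+2D_{i-1}+2r$, and $R=t_q$. Since $t_i\leq R$, the set $A_i$ has a $(p,t_i,E(t_i))$-coloring. By (1) and induction, $A_1\cup\dots\cup A_i$ has a $(p,r,D_i)$-coloring.
\end{proof}

\begin{lemma}\label{mult}
Suppose that $Y$ has a cover of mesh at most $D$ such that every closed ball of radius $qr$ meets at most $q$ of its members. Then $Y$ has a $(q-1,r,D+2qr)$-coloring.
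\end{lemma}

\begin{proof}
For $0\leq c\leq q$, let $\U_c(y)$ be the set of members meeting the closed ball of radius $cr$ about $y$. These sets are nonempty, increase with $c$, and have at most $q$ elements. Color $y$ by some $c<q$ with $\U_c(y)=\U_{c+1}(y)$. If $y$ and $y'$ have color $c$ and $d(y,y')\leq r$, then $\U_c(y)\subset\U_{c+1}(y')=\U_c(y')$. So $\U_c$ is constant along an $r$-chain of color $c$, and the chain stays within $qr$ of a single member.
\end{proof}

\section{Dimension-raising maps: multiple points and local sections}

In this section we prove all the upper bounds. Away from its $(k+1)$-fold points, a map has a $k$-valued section over its $k$-fold points. We first show that the domain of such a section has dimension at most $\asdim X$ in a suitable intrinsic metric. We then show that attaching this domain costs only one color.

\subsection{Local sections}

The first lemma is a variant of the theorems of Kasprowski \cite{Ka} and Austin and Virk \cite{AV} on finite quotients and coarsely open maps of proper spaces.

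\begin{lemma}\label{open}
Let $\pi\colon Z\to W$ be a $1$-Lipschitz surjection whose fibers have at most $n$ points. Suppose that there is a nondecreasing function $h\colon[0,\infty)\to(0,\infty)$ such that, whenever $d(\pi(z),w)\leq t$, some point of $\pi^{-1}(w)$ lies within $h(t)$ of $z$. Then $\asdim W\leq\asdim Z$.
\end{lemma}

\begin{proof}
Assume that $m=\asdim Z<\infty$, and let $Z$ have an $(m,t,D_Z(t))$-coloring for each $t$. Put $q=n(m+1)$. The preimage of a closed $t$-ball in $W$ is covered by $n$ closed balls of radius $h(t)$. Each of these meets at most $m+1$ monochromatic $2h(t)$-components of a coloring of $Z$ at scale $2h(t)$. Applying Lemma \ref{mult} to the images of these components gives $\asdim W\leq q-1$.

For $0\leq a<b$, let $W(a,b)$ be the set of $w$ such that no two points of $\pi^{-1}(w)$ are at a distance in $(a,b]$. We claim that for all $a$ and $r$ there is $b>a$ such that $W(a,b)$ is $(m,r)$-colorable.

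Put $E(t)=D_Z(h(t)+a)$, and let $R$ be given by Lemma \ref{union}(2). Take a $(q-1,R,L)$-coloring of $W$, and put $b=a+3h(L)$. Let $A_1,\dots,A_q$ be the intersections of the color classes with $W(a,b)$. Let $K$ be an $R$-component of some $A_i$, so that $\diam K\leq L$. Fix $z_0\in\pi^{-1}(K)$, and for each $w\in K$ choose $s(w)\in\pi^{-1}(w)$ within $h(L)$ of $z_0$.

If $w,w'\in K$ and $d(w,w')\leq t$, then some $z'\in\pi^{-1}(w')$ lies within $h(\min\{t,L\})$ of $s(w)$. Then $d(z',s(w'))\leq3h(L)\leq b$, and therefore $d(z',s(w'))\leq a$. Thus $d(s(w),s(w'))\leq h(t)+a$. Since $s$ does not decrease distances, pulling back by $s$ gives an $(m,t,E(t))$-coloring of $K$ for every $t$. The claim now follows from the choice of $R$.

Fix $r$. By the claim and Lemma \ref{union}(1), we can successively choose $0=a_0<a_1<\cdots$ so that each union $W(a_0,a_1)\cup\dots\cup W(a_{j-1},a_j)$ is $(m,r)$-colorable. A fiber determines at most $\binom n2$ nonzero distances, so this union equals $W$ when $j>\binom n2$.
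\end{proof}

For $B\subset Y$ and $r>0$, let $B_r$ denote the set $B$ with the metric
$$d_r(y,y')=\inf\{\diam\gamma:\gamma\text{ is an $r$-chain in $B$ from $y$ to $y'$}\}.$$
We have $d\leq d_r$, with equality when $d\leq r$. This metric is modeled on the light structure of \cite{DW}.

\begin{lemma}\label{section}
Let $f\colon X\to Y$ be bornologous. Suppose that $f$ is coarsely light or that $Y$ has bounded geometry at scale $r$. Let $B\subset Y$, and suppose that nonempty sets $\sigma(y)\subset X$, $y\in B$, with at most $k$ points each, satisfy the following for some $t,S<\infty$:
\begin{enumerate}
\item $d(f(x),y)\leq t$ for all $x\in\sigma(y)$;
\item if $d(y,y')\leq r$, then each point of $\sigma(y)$ is within $S$ of a point of $\sigma(y')$.
\end{enumerate}
Then $\asdim B_r\leq\asdim X$.
\end{lemma}

\begin{proof}
Give $Z=\{(y,x):y\in B,\ x\in\sigma(y)\}$ the maximum of the metric $d_r$ and the metric of $X$.

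Let $y$ and $y'$ be joined by an $r$-chain in $B$ of diameter at most $L$, and let $x\in\sigma(y)$. By (2), the chain lifts to an $S$-chain from $x$ to a point $x'\in\sigma(y')$. By (1), the image of the lift has diameter at most $L+2t$. If $f$ is coarsely light, this bounds $d(x,x')$ in terms of $L$. If $Y$ has bounded geometry at scale $r$, we first replace the chain by a shortest $r$-chain from $y$ to $y'$ made of its terms. The terms of even index are then pairwise more than $r$ apart. So the number of terms, and with it $d(x,x')$, is again bounded in terms of $L$. In both cases Lemma \ref{open} applies to the projection $Z\to B_r$, and $\asdim B_r\leq\asdim Z$.

It remains to show that the projection $Z\to X$ is coarsely light, for then Lemma \ref{light} finishes the proof. Let $(y_i,x_i)$ be a $T$-chain in $Z$ with $\diam\{x_i\}\leq D$. By (1), the $d$-diameter of $\{y_i\}$ is at most a number $D'$ depending only on $D$. Join consecutive points $y_i$ by $r$-chains in $B$ of diameter at most $T+1$. The result is an $r$-chain in $B$ of diameter at most $D'+2T+2$, and this bounds the $d_r$-diameter of $\{y_i\}$.
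\end{proof}

The shells in the next proof are a form of the Kolmogorov trick used in \cite{BDLM}. Note that the hypothesis on $A$ concerns a single scale.

\begin{lemma}\label{glue}
Let $p\geq-1$, let $A,B\subset Y$ be disjoint, and put $A^+=\{y\in Y:d(y,A)\leq(2p+2)r\}$. If $A^+$ is $(p,r)$-colorable and $\asdim B_r\leq p+1$, then $A\cup B$ is $(p+1,r)$-colorable.
\end{lemma}

\begin{proof}
If $p=-1$, then $A=\emptyset$ and the assertion is clear. Let $p\geq0$. Take a $(p,r,D)$-coloring $\chi$ of $A^+$ and a $(p+1,D+2r,D')$-coloring $\psi$ of $B_r$. For $0\leq c\leq p$ define the shell
$$H_c=\{y:2cr<d(y,A)\leq(2c+1)r\}\subset A^+.$$
Distinct shells are more than $r$ apart. Color $A\cup B$ by
$$\varphi(y)=\begin{cases}
\psi(y)&\text{if }y\notin A^+,\\
p+1&\text{if }y\in A^+\text{ and }y\in H_{\chi(y)},\\
\chi(y)&\text{otherwise.}\end{cases}$$

Let $\gamma$ be a $\varphi$-monochromatic $r$-chain. Every run of consecutive terms of $\gamma$ in $A^+$ is $\chi$-monochromatic. This is clear if the color of $\gamma$ is at most $p$. If the color is $p+1$, it holds because the run stays in one shell. So every such run has diameter at most $D$.

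Suppose that $\gamma$ meets $A$. Then its color is some $c\leq p$. No point of $H_c$ has $\varphi$-color $c$, and an $r$-chain cannot jump over $H_c$. Hence $\gamma\subset A^+$ and $\diam\gamma\leq D$.

Suppose that $\gamma$ misses $A$, so that $\gamma\subset B$. Two successive terms of $\gamma$ outside $A^+$ are joined by a part of $\gamma$ of diameter at most $D+2r$. So the terms outside $A^+$ form a $\psi$-monochromatic $(D+2r)$-chain in $B_r$. Hence $\diam\gamma\leq D'+2D+2r$.
\end{proof}

\begin{proposition}\label{step}
Let $f\colon X\to Y$ be bornologous. Suppose that $f$ is coarsely light or that $Y$ has bounded geometry at scale $r$. Let $k\geq1$, $p\geq-1$, and $\asdim X\leq p+1$. If $M_{k+1}(t+(2p+4)r,S)$ is $(p,r)$-colorable, then $M_k(t,S)$ is $(p+1,r)$-colorable.
\end{proposition}

\begin{proof}
Put $A=M_{k+1}(t+r,S)$ and $B=M_k(t,S)\setminus A$. Then $A^+\subset M_{k+1}(t+(2p+4)r,S)$, so $A^+$ is $(p,r)$-colorable. For $y\in B$, let $\sigma(y)$ be a set of $k$ points witnessing that $y\in M_k(t,S)$.

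Let $y,y'\in B$ with $d(y,y')\leq r$, and let $x\in\sigma(y)$. Then $d(f(x),y')\leq t+r$. If $x$ were more than $S$ away from every point of $\sigma(y')$, then $\sigma(y')\cup\{x\}$ would show that $y'\in A$. So Lemma \ref{section} applies and gives $\asdim B_r\leq p+1$. Now use Lemma \ref{glue}.
\end{proof}

\subsection{Dimension-raising theorem for the asymptotic dimension}

\begin{proof}[Proof of Theorem \ref{main-multiple}]
Assume that $p+1=\max\{\asdim X,\mu_{k+1}(f)+1\}$ is finite. Given $t$, take $r\geq t$. If we are using bounded geometry, take $r$ so large that it holds at scale $r$. Since $\mu_{k+1}(f)\leq p$, there is $S$ such that $M_{k+1}(t+(2p+4)r,S)$ is $(p,r)$-colorable. By Proposition \ref{step}, $M_k(t,S)$ is $(p+1,t)$-colorable. Hence $\mu_k(f)\leq p+1$.

Now let $f$ be coarse and coarsely surjective with property (B)$_n$, and assume that $m=\asdim X<\infty$. By Lemma \ref{light}, $f$ is coarsely light. From $\mu_{n+1}(f)=-1$ we obtain $\mu_k(f)\leq m+n-k$ for $k=n,\dots,1$, and $\mu_1(f)=\asdim Y$. Finally, $\mu_k(f)>m$ implies $\mu_{k+1}(f)\geq\mu_k(f)-1$, which gives the last assertion by induction.
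\end{proof}

Hurewicz also showed that in Theorem \ref{Hur} one may replace $n$ by the number of distinct cardinalities of fibers (see \cite{SV}). This has a large scale analogue as well. Say that $f$ \emph{skips} $k$ if for every $t$ there is $t'\geq t$ such that for every $S$ there is $S'$ with $M_k(t,S')\subset M_{k+1}(t',S)$.

\begin{corollary}
Let $f\colon X\to Y$ be coarse and coarsely surjective with property {\rm(B)}$_n$. If $f$ skips all but $\ell$ of the numbers $1,\dots,n$, then $\asdim Y\leq\asdim X+\ell-1$.
\end{corollary}

\begin{proof}
If $f$ skips $k$, then $\mu_k(f)\leq\mu_{k+1}(f)$. Descend from $\mu_{n+1}(f)=-1$, using Theorem \ref{main-multiple} at the other values of $k$.
\end{proof}

\subsection{Dimension-raising theorems for the Assouad-Nagata dimensions}

\begin{theorem}\label{AN-upper}
If $f\colon X\to Y$ is asymptotically Lipschitz, coarsely surjective, and has property {\rm(C)}$_n$, then
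$$\ANasdim X\leq\ANasdim Y\leq\ANasdim X+n-1.$$
If $f$ is a Lipschitz surjection with property {\rm(L)}$_n$, then the same inequalities hold for $\ANdim$.
\end{theorem}

\begin{proof}
In the first case we may replace $Y$ by $f(X)$. The induced surjection $\widehat X_1\to\widehat Y_1$ is bornologous and has property (B)$_n$, because dividing the metrics by $\lambda\geq1$ does not increase the additive constants. In the second case the same is true of $\widehat X\to\widehat Y$. Apply \eqref{rescale}, Lemma \ref{light}, and Theorem \ref{main-multiple}.
\end{proof}

\begin{theorem}\label{B-upper}
Let $f\colon X\to Y$ be a Lipschitz surjection with property {\rm(B)} whose fibers have at most $n$ points. If $Y$ is doubling, then $\ANdim Y\leq\ANdim X+n-1$.
\end{theorem}

\begin{proof}
Assume that $m=\ANdim X<\infty$, and let $c$ be the constant in (B). The induced map $\widehat f\colon\widehat X\to\widehat Y$ is Lipschitz, has at most $n$ points in each fiber, and has property (B) with the same constant. Put $t_k=2(m+n)k$ and $T=t_{n+1}$. Let $X'$ be the set of those $x\in\widehat X$ for which every point within $T$ of $\widehat f(x)$ has a preimage within $2cT$ of $x$.

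For $y\in\widehat Y$, the closed $T$-ball about $y$ is the image of a set of diameter at most $2cT$. Any point of this set lying over $y$ belongs to $X'$. So the restriction $f'\colon X'\to\widehat Y$ is surjective. From now on the sets $M_k$ refer to $f'$.

If $x\in X'$ and $d(f'(x),y)\leq T$, then $x$ is within $2cT$ of one of the at most $n$ points of $\widehat f^{-1}(y)$. Hence $M_{n+1}(t_{n+1},S)=\emptyset$ for $S=4cT$.

We have $\asdim X'\leq m$, and $\widehat Y$ has bounded geometry at scale $1$. Apply Proposition \ref{step} with $r=1$ and $p=m+n-k-1$ for $k=n,\dots,1$, noting that $t_k+2p+4\leq t_{k+1}$. It shows that $M_k(t_k,S)$ is $(m+n-k,1)$-colorable. Since $M_1(t_1,S)=\widehat Y$, we conclude that $\ANdim Y\leq m+n-1$.
\end{proof}

\section{Brick structures on Euclidean space}

In this section we construct ultrametrics on $\RR^N$ which control only the first $k$ coordinates. They play the role that precode structures play in \cite{MV} for $m=0$. The first construction uses Lebesgue's brick pattern. By a \emph{pseudo-ultrametric} we mean a finite pseudometric satisfying the strong triangle inequality.

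Put $\eps=2^{-N-2}$ and
$$\Lambda=\{\lambda\in\RR^N:\lambda_1\in\ZZ,\ \lambda_{i+1}-\lambda_i/2\in\ZZ\text{ for }1\leq i<N\}.$$
For each $z\in\RR^N$ there is a unique $\langle z\rangle\in\Lambda$ with $z-\langle z\rangle\in[-\frac12,\frac12)^N$. Moreover, $\langle z\rangle^{[k]}$ depends only on $z^{[k]}$.

\begin{lemma}\label{brick}
Let $z\in\RR^N$ and $0\leq l\leq k\leq N$. On the set of $\lambda\in\Lambda$ with $|\lambda-z|\leq\frac12+\eps$ and with a prescribed value of $\lambda^{[l]}$, the vector $\lambda^{[k]}$ takes at most $k-l+1$ values.
\end{lemma}

\begin{proof}
Let $S_i$ be the set of values of $\lambda^{[i]}$. Then $|S_l|\leq1$, and it suffices to prove $|S_{i+1}|\leq|S_i|+1$. Each coordinate ranges over an interval of length $1+2\eps<2$, so each element of $S_i$ has at most two extensions in $S_{i+1}$. This settles the case $i=0$.

Let $i\geq1$. Since $\lambda_j$ determines $\lambda_{j-1}$ modulo $2$, an element of $S_i$ is determined by its last coordinate $\lambda_i$. It has two extensions only if $z_{i+1}-\frac12-\frac12\lambda_i$ is within $\eps$ of an integer. If this happened for two distinct elements, then $\frac12(\lambda_i-\lambda_i')$ would be within $2\eps$ of an integer. But this number is a nonzero multiple of $2^{-i}$ of absolute value less than $1$, and $2^{-i}>2\eps$.
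\end{proof}

\begin{proposition}\label{ultra}
There are a constant $C$ and pseudo-ultrametrics $0=u_0\leq u_1\leq\dots\leq u_N$ on $\RR^N$ with the following properties.
\begin{enumerate}
\item $|z^{[k]}-w^{[k]}|\leq2u_k(z,w)$ for all $z,w$.
\item If $l\leq k$, $s>0$, and $K\subset\RR^N$ has diameter at most $s$ both in the norm and in $u_l$, then $K$ is a union of $k-l+1$ sets of $u_k$-diameter at most $Cs$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $b=2/\eps$ and $P_j(z)=b^j\langle b^{-j}z\rangle$. For each $z$ we choose points $a_j(z)\in b^j\Lambda$, $j\in\ZZ$, such that
$$a_{j+1}(z)=P_{j+1}(a_j(z)),\qquad |a_j(z)-z|\leq\tfrac12(1+\eps)b^j.$$
To see that this is possible, fix $i$ and consider the points $P_jP_{j-1}\cdots P_i(z)$ for $j\geq i$. They satisfy both conditions, because $\frac12(1+b^{-1}+b^{-2}+\cdots)\leq\frac12(1+\eps)$. For each $j$ the inequality leaves only finitely many possible values, so a diagonal argument as $i\to-\infty$ gives the whole sequence.

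For large $j$ we have $|a_{j-1}(z)|<b^j/2$, and so $a_j(z)=0$. Define
$$u_k(z,w)=\inf\{b^j:a_j(z)^{[k]}=a_j(w)^{[k]}\}.$$
Equality at level $j$ implies equality at level $j+1$. Hence $u_k$ is a pseudo-ultrametric, and $u_k(z,w)\leq b^j$ exactly when equality holds at level $j$. In that case $|z^{[k]}-w^{[k]}|\leq2b^j$, which proves (1).

For (2), choose $j$ with $bs\leq b^j<b^2s$, and fix $z\in K$. For all $w\in K$ we have $|b^{-j}a_j(w)-b^{-j}z|\leq\frac12+\eps$ and $a_j(w)^{[l]}=a_j(z)^{[l]}$. By Lemma \ref{brick}, $a_j(w)^{[k]}$ takes at most $k-l+1$ values on $K$. Each level set has $u_k$-diameter at most $b^j<b^2s$.
\end{proof}

For property (B) we use the familiar device of shifted grids instead.

\begin{proposition}\label{grids}
For $1\leq k\leq N$ there are a constant $C$ and pseudo-ultrametrics $v_1,\dots,v_{k+1}$ on $\RR^N$ such that $|z^{[k]}-w^{[k]}|\leq v_i(z,w)$ for all $i$, and every set of diameter at most $s$ has $v_i$-diameter at most $Cs$ for some $i$.
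\end{proposition}

\begin{proof}
Put $b=k+3$ and $G_{i,j}=b^j(\ZZ+\frac i{k+2})$. Then $G_{i,j+1}\subset G_{i,j}$. Partition $\RR^N$ into half-open cells by cutting each of the first $k$ coordinates at the points of $G_{i,j}$. Let $v_i(z,w)$ be the infimum of the numbers $b^j$ for which $z$ and $w$ lie in one cell. It is finite because the cells containing $0$ exhaust $\RR^N$ as $j\to\infty$. The inequality is clear.

Given $s>0$, choose $j$ with $(k+2)s<b^j\leq b(k+2)s$. The sets $G_{1,j},\dots,G_{k+1,j}$ are more than $s$ apart. So a set of diameter at most $s$ is cut in any given coordinate for at most one value of $i$. Since there are only $k$ coordinates, for some $i$ it lies in one cell.
\end{proof}

\section{Finite-to-one mapping theorems}

In this section we transfer the structures of Section 4 to an arbitrary space. All metrics are now finite. We use the following case, with exponent $1/2$, of David's theorem.

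\begin{theorem}[{\cite[Theorem 1.5]{Da}}]\label{David}
Let $\ANdim Y=N<\infty$. There are a map $g\colon Y\to\RR^N$ and a constant $C_0\geq1$ with the following properties.
\begin{enumerate}
\item $|g(y)-g(y')|\leq C_0\,d(y,y')^{1/2}$ for all $y,y'$.
\item For every $s>0$, each $s^2$-chain in $Y$ whose image has diameter at most $s$ has diameter at most $C_0s^2$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{pullback}
Let $Y$ and $g$ be as above. Let $u$ be a pseudo-ultrametric on $\RR^N$ with $|z^{[k]}-w^{[k]}|\leq2u(z,w)$ for all $z,w$. Then
$$\rho_u(y,y')=\max\{d(y,y'),\ u(g(y),g(y'))^2\}$$
is a metric on $Y$, and $\ANdim(Y,\rho_u)\leq N-k$.
\end{lemma}

\begin{proof}
The square of a pseudo-ultrametric is a pseudo-ultrametric, so $\rho_u$ is a metric. Since $\ANdim\RR^{N-k}=N-k$, there is $C_1\geq2$ such that $\RR^{N-k}$ has an $(N-k,C_0s,C_1s)$-coloring for every $s>0$. Given $s$, give $y$ the color of the last $N-k$ coordinates of $g(y)$.

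Let $\gamma$ be a monochromatic $s^2$-chain for $\rho_u$. By the strong triangle inequality, $g(\gamma)$ has $u$-diameter at most $s$. So its first $k$ coordinates vary by at most $2s$. Its last $N-k$ coordinates form a monochromatic $C_0s$-chain, so they vary by at most $C_1s$. Theorem \ref{David}(2), applied with $C_1s$ in place of $s$, shows that $\gamma$ has $d$-diameter at most $C_0C_1^2s^2$. The same bound then holds for its $\rho_u$-diameter.
\end{proof}

The next theorem realizes all the intermediate dimensions in a single tower.

\begin{theorem}\label{tower}
Let $(Y,d)$ be a metric space with $\ANdim Y=N<\infty$. There are metrics $d=\rho_0,\rho_1,\dots,\rho_N$ on $Y$ such that $\ANdim(Y,\rho_k)=N-k$ and, for all $l\leq k$, the identity $(Y,\rho_k)\to(Y,\rho_l)$ is Lipschitz and has property {\rm(L)}$_{k-l+1}$.

The same holds for $\ANasdim$ with asymptotically Lipschitz maps and {\rm(C)}$_{k-l+1}$, and for $\asdim$ with coarse maps and {\rm(B)}$_{k-l+1}$.
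\end{theorem}

\begin{proof}
Put $\rho_k=\rho_{u_k}$, with $u_k$ as in Proposition \ref{ultra}. Then $\rho_0=d$, the metrics increase with $k$, and $\ANdim(Y,\rho_k)\leq N-k$. Suppose that $B\subset Y$ has $\rho_l$-diameter at most $s^2$. Then $g(B)$ has diameter at most $C_0s$ both in the norm and in $u_l$. By Proposition \ref{ultra}(2), $B$ is a union of $k-l+1$ sets of $\rho_k$-diameter at most $\max\{1,C^2C_0^2\}s^2$. This is (L)$_{k-l+1}$. Theorem \ref{AN-upper}, applied to $(Y,\rho_k)\to(Y,d)$, gives $\ANdim(Y,\rho_k)\geq N-k$.

For the other two dimensions we first change the metric. If $\ANasdim Y=N$, put $d'(y,y')=\max\{1,d(y,y')\}$ for $y\neq y'$. Then $d\leq d'\leq d+1$ and $\ANdim(Y,d')=N$.

If $\asdim Y=N$, we use a known remetrization (cf.\ \cite{BDHM}). Choose positive numbers $r_1,r_2,\dots$ with $r_{j+1}\geq2r_j$ such that $Y$ has an $(N,r_j,r_{j+1})$-coloring for each $j$. For $y\neq y'$ put
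$$d'(y,y')=\min\{j\geq1:d(y,y')\leq r_j\}.$$
This is a metric, since $r_i+r_j\leq r_{i+j}$, and it is coarsely equivalent to $d$. For $r\geq1$, the coloring with $j=\lfloor r\rfloor$ is an $(N,r,2r)$-coloring for $d'$. For $r<1$ all $r$-chains are constant. Hence $N=\asdim(Y,d')\leq\ANdim(Y,d')\leq N$.

In both cases, take the tower over $(Y,d')$ and replace $\rho_0=d'$ by $d$. The identity maps then have the stated properties. The relevant dimension of $(Y,\rho_k)$ is at most $N-k$, because $\asdim\leq\ANasdim\leq\ANdim$. It is at least $N-k$ by Theorem \ref{AN-upper} or Theorem \ref{main-multiple}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main-asdim} and \ref{main-AN}]
The inequalities are necessary by Lemma \ref{light}, Theorem \ref{main-multiple}, and Theorem \ref{AN-upper}. Conversely, suppose that the dimension $N$ of $Y$ satisfies $m\leq N\leq m+n-1$. Take $X=(Y,\rho_{N-m})$ from Theorem \ref{tower}, and note that $N-m+1\leq n$.
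\end{proof}

\begin{proof}[Proof of Theorem \ref{main-doubling}]
The ``if'' part is Theorem \ref{B-upper}. The converse holds for every metric space $Y$. Let $N=\ANdim Y\leq m+n-1$. If $N\leq m$, take the identity map. Otherwise put $k=N-m\leq n-1$, take $v_1,\dots,v_{k+1}$ from Proposition \ref{grids}, and fix $y_0\in Y$.

Let $X=Y\times\{1,\dots,k+1\}$. Use the metric $\rho_{v_i}$ on the $i$th copy of $Y$, and for $i\neq i'$ put
$$d((y,i),(y',i'))=\rho_{v_i}(y,y_0)+1+\rho_{v_{i'}}(y_0,y').$$
By Lemmas \ref{pullback} and \ref{union}(1), $\ANdim X\leq m$. The projection $X\to Y$ is $1$-Lipschitz, and its fibers have $k+1\leq n$ points. If $\diam B\leq s^2$, then $g(B)$ has $v_i$-diameter at most $CC_0s$ for some $i$. So $B\times\{i\}$ has diameter at most $\max\{1,C^2C_0^2\}s^2$, which proves (B).
\end{proof}

\section{Maps with property (B) attaining the multiplicative bound}

In this section we prove Theorem \ref{main-example}. The idea is to turn Urysohn's decomposition of a cube into a map with property (B). The metrics come from sequences of covers, as in Nagata's metric characterizations of dimension.

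A family $\W'$ \emph{star-refines} a family $\W$ if, for each $W'\in\W'$, the union of the members of $\W'$ meeting $W'$ lies in a member of $\W$.

\begin{lemma}\label{frink}
Let $\W_0=\{Q\},\W_1,\W_2,\dots$ be families of subsets of a set $Q$, each star-refining the previous one. Suppose that no two distinct points lie in a common member of $\W_j$ for every $j$. For $r>0$, let $j(r)$ be the least $j\geq0$ with $2^{-j}\leq8r$. Then there is a metric $\rho\leq1$ on $Q$ such that
\begin{enumerate}
\item the members of $\W_j$ have diameter at most $2^{-j}$;
\item every set with at least two points and diameter at most $r$ lies in a member of $\W_{j(r)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_j$ be the union of the diagonal and the sets $W\times W$, $W\in\W_j$. Then $R_{j+1}\circ R_{j+1}\circ R_{j+1}\subset R_j$. The metrization lemma \cite[Chapter 6, Lemma 12]{Ke} gives a pseudometric $\rho$ with $R_j\subset\{\rho<2^{-j}\}\subset R_{j-1}$ for all $j\geq1$. It is a metric by our hypothesis, and we may truncate it at $1$. This gives (1).

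Assertion (2) is trivial if $j=j(r)$ is $0$. Otherwise $r<2^{-j-2}$, so any two points of the set lie in a common member of $\W_{j+1}$. By star refinement, the set lies in a member of $\W_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-example}]
Put $N=(m+1)n-1$ and $Q=[0,1]^N$. We may assume that $N\geq1$.

\emph{Step 1: covers.} By the decomposition and addition theorems \cite{En}, $Q=E_1\cup\dots\cup E_n$ with $\dim E_i\leq m$. Every family of open subsets of $Q$ covering $E_i$ is refined by a family of open subsets of $Q$ which covers $E_i$ and has multiplicity at most $m+1$. Indeed, take such a refinement by relatively open subsets $U$ of $E_i$. Replace each $U$ by the set of points of $Q$ strictly closer to $U$ than to $E_i\setminus U$, intersected with an original member containing $U$. This does not increase the multiplicity.

We construct families $\V^i_j$ of open subsets of $Q$, starting with $\V^i_0=\{Q\}$, and we write $\U_j=\V^1_j\cup\dots\cup\V^n_j$. We require that
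\begin{itemize}
\item $\V^i_j$ covers $E_i$ and has multiplicity at most $m+1$;
\item $\V^i_{j+1}$ star-refines $\V^i_j$, and $\U_{j+1}$ star-refines $\U_j$;
\item $\U_{j+1}$ has Euclidean mesh at most $1/(j+1)$.
\end{itemize}
Suppose that stage $j$ is given. The open set $\bigcup\V^i_j$ is paracompact, so $\V^i_j$ has an open star refinement with the same union. Refine it further so that its mesh is less than $1/(j+1)$ and less than one third of a Lebesgue number of the open cover $\U_j$ of $Q$. Then apply the previous paragraph to obtain $\V^i_{j+1}$.

\emph{Step 2: metrics.} Let $d$ and $d_i$ be the metrics on $Q$ which Lemma \ref{frink} associates with $(\U_j)$ and $(\V^i_j)$. The $\U_j$ are open covers whose mesh tends to $0$, so $d$ induces the usual topology.

Two distinct points with $d_i$-distance $r$ lie in a member of $\V^i_{j(r)}\subset\U_{j(r)}$. Hence $d\leq8d_i$. A set of $d$-diameter at most $r$ lies in a member of $\U_{j(r)}$, and this member belongs to some $\V^i_{j(r)}$. So the set has $d_i$-diameter at most $8r$ for some $i$.

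Adding the uncovered singletons to $\V^i_{j(r)}$ gives a cover of $(Q,d_i)$ of multiplicity at most $m+1$ and mesh at most $8r$. Every set of diameter at most $r$ lies in one of its members. Shrink each member $V$ to the set of points whose closed $r/2$-ball lies in $V$. The result is a cover such that every closed $r/2$-ball meets at most $m+1$ members. By Lemma \ref{mult}, $\ANdim(Q,d_i)\leq m$.

Let $X_0$ be the disjoint union of the spaces $(Q,d_i)$, with distance $1$ between points of different copies. Then $\ANdim X_0\leq m$. The projection $f_0\colon X_0\to(Q,d)$ is $8$-Lipschitz, has $n$ points in each fiber, and has property (B) with constant $8$.

\emph{Step 3: compactness.} Since $(Q,d)$ is compact and has covering dimension $N$, there is $\eta>0$ such that no open cover of mesh at most $\eta$ has multiplicity at most $N$. For $l\geq1$ put $r_l=\eta/(l+1)$, and choose a finite set $F_l$ whose open $r_l/2$-neighborhood is $Q$. Then $F_l$ has no $(N-1,r_l,lr_l)$-coloring. Otherwise the open $r_l/2$-neighborhoods of the monochromatic $r_l$-components would form a cover of the excluded kind.

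Let $Y$ be the disjoint union of the sets $F_l$ and a point $*$. Use the metric $2^{-l}d$ on $F_l$. Put each point of $F_l$ at distance $2^{-l}$ from $*$ and from every point of $F_{l'}$, $l'>l$. Build $X$ in the same way from the finite subspaces $f_0^{-1}(F_l)$ of $X_0$. Both spaces are compact, and $f_0$ induces an $8$-Lipschitz surjection $f\colon X\to Y$ whose fibers have at most $n$ points.

A subset of one $F_l$ lifts as in Step 2. Any other subset of $Y$ has the same diameter as its preimage. So $f$ has property (B).

Given $r>0$, the point $*$ and the pieces of $X$ with $2^{-l}\leq r$ form a set of diameter at most $r$. The remaining pieces are more than $r$ away from this set and from each other, and they can be colored using the constant of $X_0$. Hence $\ANdim X\leq m$. By the choice of the sets $F_l$, we have $\ANdim Y\geq N$. Finally, \cite[Theorem 3.2]{MV} gives the middle inequality in
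$$N\leq\ANdim Y\leq(\ANdim X+1)n-1\leq N.$$
Therefore $\ANdim Y=N$ and $\ANdim X=m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} K. Austin and \v Z. Virk, \emph{Higson compactification and dimension raising}, Topology Appl. 215 (2017), 45--57.

\bibitem{BD} G. Bell and A. Dranishnikov, \emph{On asymptotic dimension of groups}, Algebr. Geom. Topol. 1 (2001), 57--71.

\bibitem{BDHM} N. Brodskiy, J. Dydak, J. Higes, and A. Mitra, \emph{Assouad-Nagata dimension via Lipschitz extensions}, Israel J. Math. 171 (2009), 405--423.

\bibitem{BDLM} N. Brodskiy, J. Dydak, M. Levin, and A. Mitra, \emph{A Hurewicz theorem for the Assouad-Nagata dimension}, J. London Math. Soc. 77 (2008), 741--756.

\bibitem{Da} G. C. David, \emph{A non-injective Assouad-type theorem with sharp dimension}, arXiv:2301.06467.

\bibitem{DV} J. Dydak and \v Z. Virk, \emph{Preserving coarse properties}, arXiv:1506.08287.

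\bibitem{DW} J. Dydak and T. Weighill, \emph{Monotone-light factorizations in coarse geometry}, arXiv:1607.02403.

\bibitem{En} R. Engelking, \emph{Dimension Theory}, North-Holland, Amsterdam, 1978.

\bibitem{HP} D. Hume and H. Patil, \emph{Universal spaces for coarsely light maps}, arXiv:2611.18138.

\bibitem{Ka} D. Kasprowski, \emph{The asymptotic dimension of quotients by finite groups}, arXiv:1605.06453.

\bibitem{Ke} J. L. Kelley, \emph{General Topology}, Van Nostrand, New York, 1955.

\bibitem{MV} T. Miyata and \v Z. Virk, \emph{Dimension-raising maps in a large scale}, Fund. Math. 223 (2013), 83--97; arXiv:1307.6625.

\bibitem{Ro} J. H. Roberts, \emph{A theorem on dimension}, Duke Math. J. 8 (1941), 565--574.

\bibitem{SV} G. Skordev and V. Valov, \emph{Dimension-raising theorems for cohomological and extension dimensions}, arXiv:math/0606009.

\end{thebibliography}

\end{document}
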